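\documentclass[a4paper]{jpconf}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Ward identities, anomalous thresholds of $\bm{B\to V}$ transition form factors and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local $B\to K^*$ and $B_s\to\phi$ form factors are extrapolated in $q^2$ on the premise that their only singularities are real poles and cuts. We show that this premise fails once the vector meson is allowed to decay. To all orders in hadronic perturbation theory, the $P$-wave form factors have no complex singularity outside an ellipse, and they have logarithmic branch points on it. These lie at $q^2=(35.6\pm18.8\,i)$~GeV$^2$ for the $K^*$ and at $(28.4\pm2.5\,i)$~GeV$^2$ for the $\phi$. The discontinuities of all seven form factors are given exactly by $B^*\to K$ form factors, whose Ward identities they inherit. The usual $z$ series therefore has a radius of convergence of at most $0.5$ and cannot obey a unitarity bound. For $B\to K^*$ we subtract the new cut and bound it through the $B^*K$ channel, with no model for the discontinuity. If there is no further complex singularity, the resulting expansion has the standard truncation error for a given norm on the real cut, up to a factor estimated at $1.4$.
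\end{abstract}

\section{Introduction}

The decays $B\to K^*\ell^+\ell^-$ and $B_s\to\phi\,\ell^+\ell^-$ are sensitive tests of the Standard Model. Their interpretation requires seven transition form factors over the whole range of the squared momentum transfer $q^2$. Lattice QCD, light cone sum rules and radiative decays each cover only part of this range, so every prediction relies on an extrapolation.

Paracha, El-Bennich, Aslam and Ahmed~\cite{PEAA} related the form factors by Ward identities, normalized them to $B\to V\gamma$ and extrapolated them with two vector meson poles. Current analyses use series in a conformal variable $z$~\cite{BSZ,GRDV}, with truncation errors controlled by unitarity~\cite{BGL}. The most recent ones include the real subthreshold cuts~\cite{GG,Gub} or use the dispersive matrix method~\cite{DM}. All of them treat the vector meson as stable and assume analyticity off the real axis. Anomalous cuts have been regarded as a feature of the non-local matrix elements~\cite{GG}. There they were located in Ref.~\cite{MHK}, and the parametrization that includes them needs an estimate of their size as an additional input~\cite{GG}.

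Meanwhile, sum rules~\cite{DKV} and lattice QCD~\cite{Erben} are going beyond the stable approximation. It is known that unstable external particles produce complex anomalous thresholds~\cite{MHK,AH,IMS}, and anomalous thresholds also occur in the electromagnetic form factors of heavy mesons~\cite{Mutke}. The closest earlier studies treat $B\to\pi\pi\ell\nu$ with $B^*$ exchange, either at fixed $q^2$ with rescattering~\cite{Kang} or with $z$ series at fixed dipion mass~\cite{HKT}. The singularity discussed below is implicit in the representation of Ref.~\cite{Kang}. To our knowledge, its consequences for the $q^2$ dependence of the local $B\to V$ form factors have not been worked out.

Here we obtain three results. First, we find a domain of analyticity valid to all orders. Second, we show that its boundary carries complex branch points and compute their discontinuities exactly. Third, we give an extrapolation that includes them and has an explicit error bound. The first two results rest on the usual analysis of hadronic graphs and on elastic unitarity. The third needs the further hypotheses stated in Section~\ref{sec:extra}, which relax the analyticity assumed at present.

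\section{Theoretical Framework}

\subsection{Currents and Matrix Elements}

The operators $O_{7,9,10}$ of the effective Hamiltonian contain the currents $J^\mu=\bar s\gamma^\mu(\gamma_5)b$ and $\bar s\sigma^{\mu\nu}q_\nu(\gamma_5)b$. With $q=p-k$ and $a_\perp=a-q\,(a\cdot q)/q^2$, their matrix elements take the form
\begin{equation}
\langle V(k,\varepsilon)|J^\mu|B(p)\rangle=f_\epsilon\,\epsilon^{\mu\nu\alpha\beta}\varepsilon^*_\nu q_\alpha k_\beta+f_1\,\varepsilon_\perp^{*\mu}+(\varepsilon^*\!\cdot q)\Big(f_2\,k_\perp^\mu+f_0\,\frac{q^\mu}{q^2}\Big).
\label{dec}
\end{equation}
In the notation of Ref.~\cite{PEAA}, $f_\epsilon=2V/(M_B+M_V)$ for the vector current and $f_\epsilon=2F_1$ for the tensor current. For the two currents with $\gamma_5$, up to a constant phase that we absorb in $J^\mu$,
\begin{align}
(f_1,f_2,f_0)&=\Big((M_B+M_V)A_1,\ -\frac{2A_2}{M_B+M_V},\ 2M_VA_0\Big),\notag\\
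(f_1,f_2,f_0)&=\Big((M_B^2-M_V^2)F_2,\ -2F_2-\frac{2q^2F_3}{M_B^2-M_V^2},\ 0\Big).
\end{align}

An unstable $V$ is defined through the amplitude $\mathcal A^\mu=\langle P_1(k_1)P_2(\ell),\mathrm{out}|J^\mu|B(p)\rangle$, with $k=k_1+\ell$ and $s=k^2$. The pair $P_1P_2$ is $\bar K\pi$ with isospin $1/2$ for $\bar B\to\bar K^*$, and $\bar KK$ with isospin $0$ for $\bar B_s\to\phi$. Its masses are $m_1\ge m$, and $M_B$ is the mass of the decaying meson. In the rest frame of $k$ we write $\ell=(E,\kappa\,\bm n)$ and project on the $P$ wave,
\begin{equation}
\mathcal M^\mu(\varepsilon^*)=-\frac{3}{2\kappa^2}\int\frac{d\Omega_{\bm n}}{4\pi}\,(\ell\cdot\varepsilon^*)\,\mathcal A^\mu,
\qquad
\mathcal A^\mu\big|_{P}=\sum_\varepsilon\,[(k_1-\ell)\cdot\varepsilon]\,\mathcal M^\mu(\varepsilon^*).
\label{proj}
\end{equation}
The projection $\mathcal M^\mu$ has the decomposition (\ref{dec}), with form factors $f_j(s,q^2)$. Let $S=e^{2i\delta}$ be the $P$-wave $S$ matrix of the pair. Near the resonance pole $s_R$ on the second sheet,
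\begin{equation}
f_j(s,q^2)\simeq\frac{g_V\,f_j^R(q^2)}{s_R-s},\qquad
S(s)\simeq\frac{i\,g_V^2\kappa^3}{3\pi\sqrt s\,(s_R-s)} .
\label{pole}
\end{equation}
This defines the $B\to V$ form factors $f_j^R$. For a narrow resonance, $\Gamma_V=g_V^2\kappa^3/(6\pi M_V^2)$.

The crossed invariants are $u=(p-\ell)^2$ and $u'=(p-k_1)^2$. In both transitions the lowest singularity in $u$ is the isolated pole of the non-strange $B^*$, of mass $M_*$ and momentum $p_*=p-\ell$. Its residue factorizes:
\begin{equation}
\mathcal A^\mu=\frac{g_*\,H^\mu(\tilde\ell)}{M_*^2-u}+\text{regular},\qquad
\tilde\ell=\ell+\nu p_*,\qquad \nu=-\frac{p_*\!\cdot\ell}{M_*^2}.
\label{Bstar}
\end{equation}
Here $g_*=\sqrt{3/2}\,g_{B^*B\pi^+}$ or $\sqrt2\,g_{B^*B_sK^+}$, and
\begin{equation}
H^\mu(e)=\langle \bar K(k_1)|J^\mu|\bar B^*(p_*,e)\rangle=h_\epsilon\,\epsilon^{\mu\nu\alpha\beta}e_\nu q_\alpha k_{1\beta}+h_1e_\perp^\mu+(e\cdot q)\Big(h_2\,k_{1\perp}^\mu+h_0\,\frac{q^\mu}{q^2}\Big).
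\label{H}
\end{equation}
The $h_j(q^2)$ are form factors between two mesons that are stable in QCD.

We work in the isospin limit without electromagnetism and make two standard assumptions.
\begin{itemize}
\item[(A1)] The singularities of $\mathcal A^\mu$ are those of Feynman graphs of arbitrary order built from the stable hadrons~\cite{ELOP}.
\item[(A2)] The $P$-wave scattering of the pair is elastic near the resonance. By Watson's theorem~\cite{Watson}, $e^{-i\delta}f_j$ is then real for real $q^2<(M_B-\sqrt s)^2$, in the phase convention in which $g_*h_j$ is real.
\end{itemize}

\subsection{Domain of Analyticity\label{sec:domain}}

We fix a real $s$ in the resonance region, away from thresholds. In the rest frame of $k$ we set
\begin{equation}
p=M_B(\cosh\eta,0,0,\sinh\eta),\qquad E=m\cosh\eta_0,\qquad \kappa=m\sinh\eta_0,\qquad \zeta=n_z .
\end{equation}
With $E_1=\sqrt s-E\ge E$, the invariants are
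\begin{align}
q^2&=M_B^2+s-2M_B\sqrt s\,\cosh\eta,\notag\\
u&=M_B^2+m^2-2M_B(E\cosh\eta-\kappa\zeta\sinh\eta),\label{inv}\\
u'&=M_B^2+m_1^2-2M_B(E_1\cosh\eta+\kappa\zeta\sinh\eta).\notag
\end{align}
We also need $t_\pm=(M_B\pm\sqrt s)^2$ and $\lambda=(t_+-q^2)(t_--q^2)$, with $\lambda^{1/2}=2M_B\sqrt s\sinh\eta$. The half strip $\mathrm{Re}\,\eta>0$, $|\mathrm{Im}\,\eta|<\pi$ covers the $q^2$ plane cut along $[t_-,\infty)$. The line $\mathrm{Re}\,\eta=\eta_0$ is mapped to an ellipse $\mathcal E$ with foci $t_\pm$.

Take $\eta=\xi-i\beta$ with $\xi\ge\eta_0$ and $0<\beta<\pi$. Then $\mathrm{Im}\,q^2>0$, and for $-1\le\zeta\le1$,
\begin{align}
\mathrm{Im}\,u&=2M_B\sin\beta\,(E\sinh\xi-\kappa\zeta\cosh\xi)\ \ge\ 2M_Bm\sin\beta\,\sinh(\xi-\eta_0),\notag\\
\mathrm{Im}\,u'&=2M_B\sin\beta\,(E_1\sinh\xi+\kappa\zeta\cosh\xi)\ \ge\ 2M_Bm\sin\beta\,\sinh(\xi-\eta_0).
\label{im}
\end{align}
Both are positive outside $\mathcal E$. On $\mathcal E$, $u$ is real only at $\zeta=1$, and $u'$ is real only if $m_1=m$ and $\zeta=-1$.

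After the loop integrations, any graph has the denominator
\begin{equation}
D=\sum_i\alpha_im_i^2-A_qq^2-A_uu-A_{u'}u'-A_ss-(\text{real external mass terms})-i0 .
\end{equation}
Each coefficient $A$ is non-negative. Up to a positive factor, it is a sum of products of Feynman parameters $\alpha_i$, taken over the cuts that split the graph into two trees and carry the corresponding momentum~\cite{Nak}. By Eq.~(\ref{im}), $\mathrm{Im}\,D\le0$ on the whole integration region. No contour deformation is needed, so a singularity requires a solution of the Landau equations with all $\alpha_i\ge0$. We contract the lines with $\alpha_i=0$. Since $D=0$ and $\mathrm{Im}\,q^2>0$, the reduced graph has $A_q=0$.

Let $v$ be the vertex of the current in the reduced graph. Suppose that all three hadron legs were attached to the same connected component of the graph with $v$ removed. A spanning tree of that component and a spanning tree of the rest would define a cut carrying $q$, and $A_q$ would be positive.

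Hence at least one leg enters at $v$, possibly through a self-energy subgraph. Such a subgraph is regular on the mass shell of a stable hadron. What remains is a vertex graph in one of the variables $s$, $u$, $u'$, and it can be singular only if that variable is real. Vertex graphs in $s$ give only the thresholds that we have excluded. Outside $\mathcal E$ there is therefore no singularity for any $\zeta\in[-1,1]$.

On $\mathcal E$ the real values reached by $u$ or $u'$ are
\begin{equation}
M_B^2+m^2-2M_Bm\cos\beta<(M_B+m)^2 .
\end{equation}
The case of real $u'$ occurs only for $B_s\to\phi$. That channel has the flavor $b\bar s\bar sq$ and starts at $(M_B+m)^2$, so it gives nothing. In the $u$ channel, the $B^*$ pole is met at $\beta=\theta$, where
\begin{equation}
\cos\theta=\frac{M_B^2+m^2-M_*^2}{2M_Bm}.
\end{equation}
One has $|\cos\theta|<1$ because neither $B$ nor $B^*$ can decay into the other by emitting $P_2$. Finally, (A2) and the Schwarz reflection principle carry these statements to the lower half plane. We have obtained the following.

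\medskip\noindent
\textbf{(I)} \emph{The form factors $f_j(s,q^2)$ are analytic for non-real $q^2$ outside $\mathcal E$ and on the arc $|\mathrm{Im}\,\eta|<\theta$ of $\mathcal E$. The ends of this arc are}
\begin{equation}
t_A=M_B^2+s-2M_B\sqrt s\,\cosh(\eta_0+i\theta)
\label{tA}
\end{equation}
\emph{and its complex conjugate $\bar t_A$. Near $\bar t_A$, in the upper half plane, the only singular contribution is the projection of the pole term (\ref{Bstar}).}
\medskip

The $h_j$ are analytic for all non-real $q^2$ by the same argument, since $q^2$ is their only complex invariant.

\subsection{The Anomalous Threshold}

It remains to project the pole term. From Eq.~(\ref{inv}),
\begin{equation}
M_*^2-u=2M_B\kappa\sinh\eta\;(\zeta_0-\zeta),\qquad
\zeta_0=\frac{E\cosh\eta-m\cos\theta}{\kappa\sinh\eta}.
\end{equation}
The singular part of the $\zeta$ integral is the residue at $\zeta_0$ multiplied by
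\begin{equation}
\int_{-1}^1\frac{d\zeta}{\zeta_0-\zeta}=L,\qquad
L=\ln\frac{\cosh(\eta+\eta_0)-\cos\theta}{\cosh(\eta-\eta_0)-\cos\theta}.
\end{equation}
The denominator has a simple zero at $\eta=\eta_0-i\theta$, so $L=-\ln(q^2-\bar t_A)+\text{regular}$ there.

To evaluate the residue we write $\ell=x_kk+x_qq+\ell_T$ at $\zeta=\zeta_0$, with $\ell_T$ orthogonal to $k$ and $q$. Then
\begin{equation}
x_q=\frac{\kappa\zeta_0}{M_B\sinh\eta},\qquad x_k=\frac{\sqrt s\,E-x_q\,k\cdot q}{s},
\end{equation}
\begin{equation}
\tau\equiv-\ell_T^2=\kappa^2(1-\zeta_0^2)=-\frac{m^2(q^2-t_A)(q^2-\bar t_A)}{\lambda}.
\end{equation}
The last form holds because $\tau\sinh^2\eta$ is quadratic in $\cosh\eta$, with leading coefficient $-m^2$ and roots $\cosh(\eta_0\pm i\theta)$. At the pole $p\cdot\ell=M_Bm\cos\theta$, which gives
\begin{equation}
\nu=\frac{m^2-M_Bm\cos\theta}{M_*^2},\qquad
\sigma\equiv q\cdot\tilde\ell=M_Bm\cos\theta-\sqrt s\,E+\frac\nu2\,(M_*^2+q^2-m_1^2).
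\end{equation}
We insert $\tilde\ell_\perp=k_\perp-(1-\nu)k_{1\perp}$ and $k_{1\perp}=(1-x_k)k_\perp-\ell_T$ in Eq.~(\ref{H}). With $\hat h=\sigma h_2-(1-\nu)h_1$,
\begin{equation}
H^\mu(\tilde\ell)=h_\epsilon\,\epsilon^{\mu\nu\alpha\beta}\ell_{T\nu}q_\alpha k_\beta+\big[h_1+(1-x_k)\hat h\big]k_\perp^\mu-\hat h\,\ell_T^\mu+\sigma h_0\frac{q^\mu}{q^2}.
\end{equation}
This is multiplied by $\ell\cdot\varepsilon^*=x_q\,q\cdot\varepsilon^*+\ell_T\cdot\varepsilon^*$ and averaged over the azimuth. Terms linear in $\ell_T$ drop out, and
\begin{equation}
\big\langle\ell_T^\mu\,(\ell_T\cdot\varepsilon^*)\big\rangle=-\frac\tau2\Big[\varepsilon_\perp^{*\mu}-\frac{4(k\cdot q)(q\cdot\varepsilon^*)}{\lambda}\,k_\perp^\mu\Big].
\end{equation}
The average thus has the form (\ref{dec}), with coefficients
\begin{align}
N_\epsilon&=-\frac\tau2\,h_\epsilon,& N_0&=x_q\,\sigma\,h_0,\notag\\
N_1&=\frac\tau2\,\hat h,& N_2&=x_q\big[h_1+(1-x_k)\hat h\big]-\frac{2\tau\,k\cdot q}{\lambda}\,\hat h .
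\label{N}
\end{align}
Restoring the factors in Eq.~(\ref{proj}), the singular part of $f_j$ in the upper half plane is $c_jL$, where
\begin{equation}
c_j=-\frac{3g_*\sqrt s}{4\kappa^3\lambda^{1/2}}\,N_j .
\label{c}
\end{equation}
Reflection of the real function $e^{-i\delta}f_j$ gives the singularity at $t_A$, with an extra factor $e^{2i\delta}=S$. This is the analogue at complex $q^2$ of Schmid's theorem~\cite{Schmid}. The discontinuities are analytic in $s$ and can be continued to $s_R$. Only the one proportional to $S$ has a pole there, and Eq.~(\ref{pole}) gives its residue.

\medskip\noindent
\textbf{(II)} \emph{Up to terms regular at the respective points,}
\begin{equation}
f_j(s,q^2)=\begin{cases}-c_j\ln(q^2-\bar t_A)&\text{near }\bar t_A,\\[2pt]
-S(s)\,c_j\ln(q^2-t_A)&\text{near }t_A.\end{cases}
\label{main}
\end{equation}
\emph{The $B\to V$ form factors keep the branch point in the lower half plane,}
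\begin{equation}
f_j^R(q^2)=\frac{i\,g_Vg_*}{4\pi}\,\frac{N_j}{\lambda^{1/2}}\,\ln(q^2-t_A)\bigg|_{s=s_R}+\text{regular}.
\label{mainR}
\end{equation}
\medskip

No chiral or heavy quark expansion has been used. As a check, consider the $B^*P_1P_2$ triangle graph. The scalar triangle function has the anomalous discontinuity $-4\pi^2/\lambda^{1/2}$, see Eq.~(2.30) of Ref.~\cite{MHK}. Multiplying it by the loop factor $1/16\pi^2$ and the numerator $2g_Vg_*N_j$ gives $-g_Vg_*N_j/(2\lambda^{1/2})$. This is $2\pi i$ times the coefficient of the logarithm in Eq.~(\ref{mainR}).

The singularity cannot cancel. The functions $h_\epsilon$ and $h_0$ contain the $B_s^*$ and $B_s$ poles and do not vanish identically, so $V$, $F_1$ and $A_0$ all have the branch point. Moreover, $N_1\equiv N_2\equiv0$ would imply $\hat h=h_1=0$ and hence $h_2=0$. At least one of $A_{1,2}$ and one of $F_{2,3}$ is therefore singular as well. Since $\tau(t_A)=0$, the form factors $V$, $F_1$, $A_1$ and $F_2$ stay finite at $t_A$. The other three generically diverge logarithmically.

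\subsection{Form Factors and Ward Identities}

We label the vector, axialvector and tensor currents by $V$, $A$, $T$ and $T5$. The relations of Ref.~\cite{PEAA} between $F_1$ and $V$, and between $F_2$ and $A_1$, state that
\begin{equation}
d_\epsilon=f_\epsilon^{T}-(m_b+m_s)f_\epsilon^{V},\qquad
d_1=f_1^{T5}-(m_b-m_s)f_1^{A}
\end{equation}
vanish. In QCD they are instead the form factors of currents with one covariant derivative~\cite{GP,HHSZ}.

The map from $h_j$ to $c_j$ in Eqs.~(\ref{N}) and (\ref{c}) is linear and the same for every current. The anomalous discontinuities of $d_\epsilon$ and $d_1$ are therefore given by these equations, with $h_j$ replaced by the corresponding violation of the Ward identity in $B^*\to K$. The new cut adds no violation of its own. In particular,
\begin{equation}
\frac{\mathrm{disc}\,f_\epsilon^{T}}{\mathrm{disc}\,f_\epsilon^{V}}=\frac{h_\epsilon^{T}}{h_\epsilon^{V}}
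\end{equation}
holds exactly, and $h_\epsilon^Vf_\epsilon^T-h_\epsilon^Tf_\epsilon^V$ is regular at $t_A$ and $\bar t_A$.

\subsection{Extrapolation in $q^2$\label{sec:extra}}

Let $t_\Gamma=(M_{B_s}+m_\pi)^2$ be the start of the real cut, as in Refs.~\cite{GRDV,GG}, and define
\begin{equation}
y=\sqrt{t_\Gamma-q^2},\qquad z=\frac{y-y_0}{y+y_0},\qquad z_A=z(t_A),
\end{equation}
with $y_0>0$. The usual expansion is $\Psi f=\sum g_nz^n$, where $\Psi$ is an outer function times factors that remove the real poles. Such a weight is analytic and non-zero off the real axis, so it cannot remove the singularity (\ref{main}).

For the masses of Section~\ref{sec:app}, $|z|$ does not exceed $|z_A|$ on the regular arc of $\mathcal E$. A series converging in a larger disc would continue $f$ along this arc to a function regular at its ends, contradicting (II). Hence
\begin{equation}
\limsup_{n\to\infty}|g_n|^{1/n}\ge\frac1{|z_A|}>1,\qquad\text{and so}\qquad\sum_n|g_n|^2=\infty .
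\label{nogo}
\end{equation}
The usual bound $\sum|g_n|^2\le1$, and the truncation errors derived from it, belong to the stable approximation only.

To repair the expansion we subtract the cut. Modelled subthreshold cuts were subtracted in Refs.~\cite{BGL2,CN}. Here no model is needed, because the $B^*K$ channel that fixes the discontinuity enters the same two-point function as $BK^*$. We describe $f=f_\epsilon$ and $h=h_\epsilon$ for $B\to K^*$. The same steps apply to $f_0$, and to $(f_1,f_2)$ with the kernel $K$ below replaced by a $2\times2$ matrix.

Up to a common function of $q^2$, the two channels contribute $\lambda_*^{3/2}|h|^2$ and $\int d\mu\,\lambda^{3/2}|f|^2$ to the spectral density. Here $\lambda_*=(t_+^*-q^2)(t_-^*-q^2)$ with $t^*_\pm=(M_*\pm m_1)^2$, and
\begin{equation}
d\mu=\frac{ds}{2\pi}\,\frac{\kappa}{4\pi\sqrt s}\,\frac{4\kappa^2}{3}=\frac{\kappa^3\,ds}{6\pi^2\sqrt s}
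\end{equation}
is the $P$-wave phase space. The standard weights $\psi$ for $h$ and $\Psi$ for $f$ thus have the ratio
\begin{equation}
\frac\Psi\psi=\Big(\frac{t_+-q^2}{t_+^*-q^2}\Big)^{3/4}\Big(\frac{y+y_-}{y+y_-^*}\Big)^{3/2},\qquad y_-=y(t_-),\quad y_-^*=y(t_-^*).
\label{ratio}
\end{equation}
For a mass window $W$ we define
\begin{equation}
b=\psi h=\sum_{n\ge0}b_nz^n,\qquad g=e^{-i\delta}\Psi f,\qquad
\mathcal N=\|b\|^2+\int_Wd\mu\,\|g\|^2,
\end{equation}
where $\|\cdot\|^2$ is the mean square on the unit circle. Let $\gamma$ be the image in the $z$ plane of the straight segment from $t_A$ to $t_\Gamma$. We assume the following.
\begin{itemize}
\item[(A3)] The points $t_A$ and $\bar t_A$ are the only non-real singularities of $f$. The function $g$ is analytic in the unit disc slit along $\gamma$ and $\bar\gamma$, and belongs to the Hardy--Smirnov class of square-integrable functions there, with $\mathcal N$ finite.
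\end{itemize}

The first part is the customary analyticity assumption with the singularity just found exempted. It is proved outside $\mathcal E$ and supported inside by the following argument. A $u$-channel state of any mass produces branch points given by Eq.~(\ref{tA}), with $M_*$ replaced by that mass in $\cos\theta$. Above $M_B+m$ they are real, and for $B\to K^*$ only the $B^*$ is lighter. The $B_s\pi$ states below threshold in the $u'$ channel couple only through OZI-suppressed annihilation, which (A3) neglects. For $B_s\to\phi$, by contrast, the $B\pi$ continuum adds branch points further along $\mathcal E$, and our subtraction removes only the first.

The bound $\|b\|\le1$ is the usual one for stable mesons, and $\mathcal N\le1$ is the usual one in the narrow-width limit. Both include an allowance for the subthreshold part of the real cut~\cite{GG,Gub}. At finite width, Eq.~(\ref{im}) identifies the boundary value of $f$ with the physical production amplitude only to the right of $\mathcal E$. We therefore do not derive $\mathcal N\le1$, and keep $\mathcal N$ as an input. If $f$ is not square integrable on the remaining part of the cut, $\Psi$ can be multiplied by an analytic factor of modulus at most one that vanishes at the offending points. This only lowers $|K|$ below.

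Now define
\begin{equation}
K=\frac\Psi\psi\,\frac{3g_*\sqrt s\,\tau}{8\kappa^3\lambda^{1/2}},\qquad
I(z)=\int_\gamma\frac{K(z')\,b(z')}{z'-z}\,dz',\qquad
C(z)=e^{i\delta}I(z)+e^{-i\delta}\,\overline{I(\bar z)} .
\label{C}
\end{equation}
By Eqs.~(\ref{N}) and (\ref{c}), $Kb=\Psi c_\epsilon$. Near $z_A$, both $g$ and $e^{i\delta}I$ therefore equal $-e^{i\delta}Kb\ln(z-z_A)$ plus a regular function. Their jumps across $\gamma$ are continuations of the same analytic function, so they agree along all of $\gamma$. The same holds on $\bar\gamma$.

The kernel $K$ is bounded on $\gamma$, and $\gamma$ meets the circle non-tangentially. Hence $C$ is the Cauchy integral of a square-integrable density and lies in the same class as $g$. It follows that $g-C$ is in the Hardy space of the full disc. Since $C$ is analytic outside the disc and vanishes at infinity, its Fourier series on the circle contains only negative powers. Thus
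\begin{equation}
g(z)=\sum_{n\ge0}a_n(s)\,z^n+C(z),\qquad
\sum_nb_n^2+\int_Wd\mu\,\Big(\sum_na_n^2+\|C\|^2\Big)=\mathcal N,
\label{norm}
\end{equation}
with real $a_n$ and $b_n$. The inequality $|b(z')|\le\|b\|/\sqrt{1-|z'|^2}$ bounds the anomalous term at real $z$:
\begin{equation}
|C(z)|\le\Lambda_s(z)\,\|b\|,\qquad
\Lambda_s(z)=2\int_\gamma\frac{|K(z')|\,|dz'|}{|z'-z|\sqrt{1-|z'|^2}} .
\label{Lam}
\end{equation}
This bound involves only the $B^*\to K$ norm and does not depend on (A3).

To truncate at order $N$, we write $b=\sum_{n\le N}b_nz^n+z^{N+1}\tilde b$, so that $\|\tilde b\|\le\|b\|$, and use
\begin{equation}
\frac1{z'-z}=\sum_{n=0}^N\frac{z^n}{z'^{\,n+1}}+\frac{z^{N+1}}{z'^{\,N+1}(z'-z)} .
\end{equation}
The finite sum combines with the $a_n$ into the Taylor coefficients $g_n$ of $g$. For real $z$ this gives
\begin{equation}
g(z)=\sum_{n=0}^N\bigg\{g_nz^n+2b_nz^{N+1}\,\mathrm{Re}\Big[e^{i\delta}\!\int_\gamma\frac{K(z')\,z'^{\,n-N-1}}{z'-z}\,dz'\Big]\bigg\}+R_N(z),
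\label{param}
\end{equation}
\begin{equation}
R_N(z)=\sum_{n>N}a_nz^n+2z^{N+1}\,\mathrm{Re}\Big[e^{i\delta}\!\int_\gamma\frac{K(z')\,\tilde b(z')}{z'-z}\,dz'\Big].
\end{equation}
The factor $z'^{-N-1}$, which causes the growth in Eq.~(\ref{nogo}), has cancelled in $R_N$. Consequently
\begin{equation}
|R_N|\le|z|^{N+1}\bigg[\frac{(\sum_na_n^2)^{1/2}}{\sqrt{1-z^2}}+\Lambda_s\|b\|\bigg].
\end{equation}
We integrate over $W$ and apply the Minkowski and Cauchy--Schwarz inequalities together with Eq.~(\ref{norm}).

\medskip\noindent
\textbf{(III)} \emph{Under (A1)--(A3), the remainder of the expansion (\ref{param}) obeys, for every $N$,}
\begin{equation}
\Big(\int_Wd\mu\,R_N^2\Big)^{1/2}\le\frac{|z|^{N+1}}{\sqrt{1-z^2}}\,\sqrt{\mathcal N\,(1+\rho^2)},\qquad
\rho^2=(1-z^2)\int_Wd\mu\,\Lambda_s^2 .
\label{err}
\end{equation}
\medskip

The constant $\rho$ is independent of $N$ and of all form factors. Setting $\rho=0$ gives the standard bound for a stable $K^*$. The additional parameters $b_n$ can be left free, subject to $\sum b_n^2\le1$, or computed from the stable transition $B^*\to K$.

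\section{Applications of Transition Form Factors: Convergence and Branching Fractions\label{sec:app}}

We now evaluate the closed formulas above. The masses, in GeV, are $M_{B_d}=5.280$, $M_*=5.325$, $M_{B_s}=5.367$, $m_\pi=0.138$, $m_K=0.496$, $M_{K^*}=0.894$ and $M_\phi=1.019$. We take $\sqrt{s_R}=M_V-i\Gamma_V/2$ with $\Gamma_{K^*}=50$~MeV and $\Gamma_\phi=4.2$~MeV. The choice $y_0^4=t_\Gamma(t_\Gamma-t_-)$ at $s=M_V^2$ minimizes the largest value $z_{\max}$ of $|z|$ in the decay region. The results are listed in Table~\ref{tab1}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
 & $\theta$ & Ends of $\mathcal E$ & $t_A(M_V^2)$ & $|z_A|$ & $t_A(s_R)$ & $|z_A|$ & $z_{\max}$\\\hline
$B\to K^*$ & $108.3^\circ$ & $6.8,\ 50.6$ & $35.6-18.8\,i$ & $0.50$ & $33.9-19.3\,i$ & $0.47$ & $0.125$\\\hline
$B_s\to\phi$ & $82.5^\circ$ & $18.6,\ 41.1$ & $28.4-2.5\,i$ & $0.47$ & $28.3-2.5\,i$ & $0.47$ & $0.122$\\\hline
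\end{tabular}
\caption{Anomalous thresholds at $s=M_V^2$ and at the resonance pole. The real ends of the ellipse $\mathcal E$ and the values of $t_A$ are in GeV$^2$.}
\label{tab1}
\end{table}

In both transitions the Taylor coefficients grow at least like $2^n$, in the sense of Eq.~(\ref{nogo}). The ordinary series can still converge in the decay region. At its ends, however, the asymptotic gain per order is at best a factor $|z_A|/z_{\max}\simeq4$, rather than $1/z_{\max}\simeq8$. For $B_s\to\phi$, the branch point is closer to every physical $q^2$ than the $B_s$ and $B_s^*$ poles at $28.8$ and $29.3$~GeV$^2$. The nearest singularity is thus absent from every pole dominance ansatz, including that of Ref.~\cite{PEAA}.

The size of the discontinuity follows from Eq.~(\ref{mainR}):
\begin{equation}
\Big|\frac{\mathrm{disc}\,f_\epsilon^R}{h_\epsilon}\Big|=\frac{|g_Vg_*\tau|}{4|\lambda|^{1/2}} .
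\end{equation}
For the $K^*$, the width gives $g_V=5.6$. The static coupling $\hat g=0.49$~\cite{ALPHA} gives $g_*=\sqrt{3/2}\cdot2M_B\hat g/f_\pi=48.7$, with $f_\pi=130$~MeV. At $s=M_{K^*}^2$ and $q^2\simeq30$~GeV$^2$, where $\zeta_0=0$ and $\tau=\kappa^2$, the ratio is $0.6$. This is ten times $\Gamma_{K^*}/M_{K^*}$, so the small width alone does not justify dropping the cut.

We next estimate $\rho$ for $V$ and $F_1$ in $B\to K^*$. On $\gamma$ one has $y=re^{i\omega}$ with $0\le r\le r_A$. At $s=M_{K^*}^2$, $\omega=52.8^\circ$, $r_A=4.41$~GeV and $y_-=3.33$~GeV. A point in the decay region has real $y=Y\ge y_-$, and $|re^{i\omega}-Y|\ge Y\sin\omega$. Changing variables in Eq.~(\ref{Lam}) gives
\begin{equation}
\sqrt{1-z^2}\,\Lambda_s=2\int_0^{r_A}\frac{|K|\sqrt Y\,dr}{|re^{i\omega}-Y|\sqrt{r\cos\omega}}
\le\frac{4}{\sin\omega\,\sqrt{y_-\cos\omega}}\int_0^{\sqrt{r_A}}|K|\,d\sqrt r ,
\label{Lest}
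\end{equation}
where, by Eqs.~(\ref{ratio}) and (\ref{C}),
\begin{equation}
|K|=\frac{3g_*\sqrt s\,m^2}{8\kappa^3}\,
\frac{|(q^2-t_A)(q^2-\bar t_A)|}{|(t_+-q^2)(t_+^*-q^2)|^{3/4}\,|(y-y_-)(y+y_-^*)|^{3/2}} .
\end{equation}
We take the window $|\sqrt s-M_{K^*}|<100$~MeV and approximate the $s$ integrand by its central value, so that $\mu(W)=1.63\times10^{-4}$~GeV$^4$. At $\sqrt{r/r_A}=0,\frac14,\frac12,\frac34,1$ one finds
\begin{equation}
\sqrt{\mu(W)}\,|K|=0.197,\quad0.194,\quad0.179,\quad0.064,\quad0 .
\end{equation}
The trapezoidal rule in Eq.~(\ref{Lest}) then gives $\rho\lesssim1.0$, or $\sqrt{1+\rho^2}\lesssim1.4$. For $N=2$ the right-hand side of Eq.~(\ref{err}) is about $2.8\times10^{-3}\sqrt{\mathcal N}$ at most, compared with $2.0\times10^{-3}\sqrt{\mathcal N}$ for a stable $K^*$. The bound again falls by a factor of 8 per order.

The norm in Eq.~(\ref{err}) is the one that enters branching fractions. The $P$-wave rate in a $K\pi$ mass window is an integral with measure $d\mu$ of squared amplitudes, whose local parts are linear in the $f_j$. By the triangle inequality, truncation changes $(d\Gamma/dq^2)^{1/2}$ by no more than the sum of the bounds (\ref{err}), each multiplied by the maximum over $W$ of its known coefficient and of $1/|\Psi|$. This covers the full short-distance amplitude of $B\to K^*\nu\bar\nu$ and the local part of $B\to K^*\ell^+\ell^-$.

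We have not refitted form factor data, so we quote no new branching ratios. Three problems remain open: to exclude further singularities inside $\mathcal E$, to derive $\mathcal N\le1$ at finite width, and to extend the bound (III) to $B_s\to\phi$. None of them affects results (I) and (II) or the failure of the standard bound in Eq.~(\ref{nogo}).

\end{document}
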